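\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\di}{\textnormal{d}}
\newcommand{\dG}{\di\Gamma}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\Ik}{\mathcal{I}_k}
\newcommand{\Ikp}{\mathcal{I}_k^+}
\newcommand{\Ikm}{\mathcal{I}_k^-}
\newcommand{\kF}{k_\textnormal{F}}
\newcommand{\BF}{B_\textnormal{F}}
\newcommand{\north}{\Gamma^{\textnormal{nor}}}
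\newcommand{\pw}{\psi_\textnormal{pw}}
\newcommand{\Epw}{E_N^\textnormal{pw}}
\newcommand{\ERPA}{E_N^\textnormal{RPA}}
\newcommand{\HS}{_{\textnormal{HS}}}
\newcommand{\TR}{_{\textnormal{tr}}}
\newcommand{\hc}{\textnormal{h.c.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of Bosonization\\ for Fermionic Many--Body Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikter, Nam, Porta, Schlein, and Seiringer showed that collective particle--hole excitations of a three--dimensional mean--field Fermi gas evolve like free bosons, up to an error of order $\hbar^{1/15}|t|$ in norm. We give a short and self--contained proof of their theorem. The interaction is treated as a sum of squares, and the Hamiltonian is diagonalized by a single interpolation whose coefficients are bounded in trace norm. For the same states, the argument gives the smaller error $\hbar^{2/15}|t|$.
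\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{random phase approximation} (RPA) of Bohm and Pines \cite{BP53} describes correlations in a dense Fermi gas that are missed by Hartree--Fock theory. In the formulation of \cite{SBFB57}, particle--hole pairs are treated as bosons with a quadratic Hamiltonian. In the mean--field regime, the resulting formula for the correlation energy was confirmed to second order in \cite{HPR20}, to all orders in \cite{BNPSS20,BNPSS21}, and for wider classes of potentials in \cite{BPSS23,CHN23}.

For the time evolution, Hartree--Fock theory describes the one--particle density matrix \cite{EESY04,BPS14}, but an approximation of the wave function has to include the pairs. Benedikter, Nam, Porta, Schlein, and Seiringer obtained such an approximation in \cite{BNPSS22}. The recent paper \cite{BBM26} lists it as the only result of this kind, and we know of no other proof. The purpose of this note is to give a simpler one. From the earlier work we use only the definitions that enter the statement, and we prove all the estimates.

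\subsection{The Mean--Field Fermi Gas}

For a large Fermi momentum $\kF$, let
\[
\BF := \{p\in\Zbb^3 : |p|\le \kF\}\;,\qquad N:=|\BF|\;,\qquad \kappa:=\Big(\frac{3}{4\pi}\Big)^{\frac13}\;,\qquad \hbar:=\frac{\kappa}{\kF}\;.
\]
Comparing $N$ with the volume of the ball gives $\hbar^3N=1+O(\hbar)$. On the space $L^2_\textnormal{a}(\Tbb^{3N})$ of antisymmetric functions, with $\Tbb^3=\Rbb^3/2\pi\Zbb^3$, we study
\[
H_N:=\hbar^2\sum_{i=1}^N(-\Delta_{x_i})+\frac1N\sum_{i<j}V(x_i-x_j)\;,\qquad V(x)=\sum_{k\in\Zbb^3}\hat V(k)e^{ik\cdot x}\;.
\]
Here $\hat V$ is non--negative, even, and supported in a fixed ball $\{|k|\le R_V\}$. The set $\north$ contains one vector from each pair $\{k,-k\}\subset\supp\hat V\setminus\{0\}$.

\paragraph{Second quantization.} Let $a_p^*$ be the operator on fermionic Fock space that creates the plane wave $e_p(x)=(2\pi)^{-3/2}e^{ip\cdot x}$, and let $\Omega$ be the vacuum. We set
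\[
\pw:=\bigwedge_{p\in\BF}e_p\;,\qquad \Epw:=\langle\pw,H_N\pw\rangle\;.
\]
The particle--hole transformation is the unitary $R$ with $R\Omega=\pw$, $R^*a_p^*R=a_p$ for $p\in\BF$, and $R^*a_p^*R=a_p^*$ for $p\notin\BF$.

\subsection{Collective Pair Operators}

\paragraph{Patches.} Fix $0<\delta<\frac16$ and an even integer $M=M(N)$ with
\begin{equation}\label{eq:M}
N^{2\delta}\ll M\ll N^{\frac23-2\delta}\;,
\end{equation}
where $a\ll b$ means that $a/b\to0$ as $\kF\to\infty$. The patches of \cite{BNPSS22}, constructed in \cite[Section~3.2]{BNPSS20}, are the sets
\[
B_\alpha:=\big\{p\in\Zbb^3: p/|p|\in\Sigma_\alpha\;,\ \big||p|-\kF\big|\le R_V\big\}\;,\qquad \alpha=1,\dots,M\;.
\]
The $\Sigma_\alpha$ are disjoint regions of the unit sphere $\Sbb^2$ with centers $\hat\omega_\alpha\in\Sbb^2$. Each is a polar cap or is bounded by two meridians and two parallels. We use only the following properties:
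\begin{enumerate}
\item[(P1)] the area of $\Sigma_\alpha$ is $|\Sigma_\alpha|=\frac{4\pi}{M}\big(1+O(\hbar M^{1/2})\big)$;
\item[(P2)] $|\omega-\hat\omega_\alpha|\le CM^{-1/2}$ on $\Sigma_\alpha$, and $\partial\Sigma_\alpha$ is a curve of length at most $CM^{-1/2}$;
\item[(P3)] $\Sigma_{\alpha+M/2}=-\Sigma_\alpha$ and $\hat\omega_{\alpha+M/2}=-\hat\omega_\alpha$ for $\alpha\le M/2$.
\end{enumerate}

\paragraph{Pairs.} Let $L_k:=(\BF+k)\setminus\BF$. For $k\in\north$, let $\Ik^\pm:=\{\alpha:\pm k\cdot\hat\omega_\alpha\ge N^{-\delta}\}$ and $\Ik:=\Ikp\cup\Ikm$. For $\alpha\in\Ik^\pm$ define
\begin{gather*}
L_\alpha(k):=\{p\in L_{\pm k}: p\in B_\alpha,\ p\mp k\in B_\alpha\}\;,\qquad n_\alpha(k):=|L_\alpha(k)|^{\frac12}\;,\\
c_\alpha^*(k):=\frac1{n_\alpha(k)}\sum_{p\in L_\alpha(k)}a_p^*a_{p\mp k}^*\;.
\end{gather*}
The one--boson space is $\hfrak:=\bigoplus_{k\in\north}\ell^2(\Ik)$. For $f\in\hfrak$ we write $c^*(f):=\sum_{k,\alpha}f_\alpha(k)c_\alpha^*(k)$, and $c(f)$ is its adjoint.

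\subsection{The Bosonic Approximation}

For $k\in\north$ and $\alpha\in\Ik$, let
\[
\eps_\alpha(k):=2\kappa|k\cdot\hat\omega_\alpha|\;,\qquad g_k:=\Big(\frac{\hat V(k)}{\hbar N}\Big)^{\frac12}=O(\hbar)\;.
\]
Let $w_\pm(k)\in\ell^2(\Ik)$ have the entries $g_kn_\alpha(k)$ on $\Ikp$ and $\pm g_kn_\alpha(k)$ on $\Ikm$. We define real symmetric matrices on $\ell^2(\Ik)$, omitting the argument $k$:
\begin{gather*}
D:=\diag(\eps_\alpha)\;,\qquad A_\pm:=D+|w_\pm\rangle\langle w_\pm|\;,\\
K:=\frac12\log\Big(A_-^{1/2}\big(A_-^{1/2}A_+A_-^{1/2}\big)^{-1/2}A_-^{1/2}\Big)\;.
\end{gather*}
Multiplying out shows that $e^{2K}A_+e^{2K}=A_-$, so we can set
\begin{equation}\label{eq:A}
A:=e^{K}A_+e^{K}=e^{-K}A_-e^{-K}\;.
\end{equation}
The same letters denote the direct sums over $k$, which act on $\hfrak$. The Bogoliubov transformation is
\[
T:=e^B\;,\qquad B:=\frac12\sum_{k\in\north}\sum_{\alpha,\beta\in\Ik}K(k)_{\alpha,\beta}\,c_\alpha^*(k)c_\beta^*(k)-\hc\;,
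\]
and the RPA correlation energy is
\begin{equation}\label{eq:RPA}
\ERPA:=\hbar\kappa\sum_{k\in\Zbb^3}|k|\Big(\frac1\pi\int_0^\infty\log\big[1+2\pi\kappa\hat V(k)(1-\lambda\arctan\lambda^{-1})\big]\di\lambda-\frac\pi2\kappa\hat V(k)\Big)\;.
\end{equation}

These are the objects of \cite{BNPSS22}, up to a rescaling. Our $D$, $A_\pm$, and $A$ are $2\kappa|k|$ times the matrices called $D$, $D+W\pm\widetilde W$, and $\mathfrak K$ there. (For $\mathfrak K$, average the two expressions in \eqref{eq:A} and insert $e^{\pm K}=\cosh K\pm\sinh K$.) The rescaling does not change $K$, and the one--boson Hamiltonian of that paper is $H_\textnormal{B}=\hbar A$.

\subsection{Main Result}

Given unit vectors $\varphi_1,\dots,\varphi_m\in\hfrak$, not necessarily orthogonal, let
\[
\xi_t:=\frac1{Z_m}c^*(\varphi_{1;t})\cdots c^*(\varphi_{m;t})\Omega\;,\qquad \varphi_{i;t}:=e^{-itA}\varphi_i\;,
\]
where $Z_m$ is chosen so that $\norm{\xi_0}=1$. The small parameter of the problem is
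\begin{equation}\label{eq:eta}
\eta:=N^{-\delta}+M^{\frac14}N^{-\frac16}\;.
\end{equation}

\begin{thm}[Norm approximation]\label{thm:main}
Let $\hat V$ be non--negative, even, and compactly supported, and assume \eqref{eq:M}. There is a constant $C$, depending only on $V$ and on the constants in \textnormal{(P1)} and \textnormal{(P2)}, such that for all sufficiently large $\kF$, all $m$ with $m^2\le N^\delta$, and all $t\in\Rbb$,
\[
\big\lVert e^{-iH_Nt/\hbar}RT\xi_0-e^{-i(\Epw+\ERPA)t/\hbar}RT\xi_t\big\rVert\le C(m+1)^2\sqrt{m!}\;\eta\,|t|\;.
\]
In particular, for $\delta=2/45$ and $M=N^{4\delta}$ (rounded to an even integer), the left--hand side is at most $C_{m,V}\,\hbar^{\frac2{15}}|t|$.
\end{thm}

\begin{rems}\
\begin{enumerate}
\item The last assertion implies \cite[Theorem~1.1]{BNPSS22}, which has the rate $\hbar^{1/15}$. The general bound also covers the remarks to that theorem on growing $m$ and on other choices of $M$ and $\delta$, because $m!\le(2m-1)!!$. With $M=N^{2/9}$ and $\delta$ close to $1/9$, one obtains any power of $\hbar$ below $1/3$.
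\item The rate improves for two reasons. The equatorial belt omitted from $\Ik$ contains only a fraction $O(N^{-2\delta})$ of the pairs, and the Riemann sum for $\ERPA$ is estimated more precisely.
\end{enumerate}
\end{rems}

\paragraph{Method of proof.} The proof in \cite{BNPSS22} estimates the non--bosonizable terms one by one, replaces the kinetic energy by a bosonic quadratic operator, and expands $T^*c_\alpha(k)T$ in an iterated Duhamel series. The resulting sums over patches are controlled by an entrywise bound on $K$. We replace these steps by the following argument.

The interaction is a sum of squares of density modes, and we approximate each mode \emph{before} squaring it. This handles the non--bosonizable terms, the corridors between patches, and the equatorial belt in one estimate. We then keep the fermionic kinetic energy fixed and deform the coefficients of the squares along the exact bosonic flow, so that one commutator with $B$ suffices to diagonalize the Hamiltonian. Since the kinetic energy is not part of the coefficients, they stay bounded in trace norm. By the spectral theorem, all error terms then reduce to bounds on a single operator $c^*(f)$ and its commutators.

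\paragraph{Relation to earlier work.} Several ingredients are known. The counting of pairs by projection along $k$, the trace--norm bound on $K$ (\cite[Lemma~4.5]{BNPSS20}), the Gr\"onwall estimate for the number of excitations, and the integral formula for the energy go back to \cite{BNPSS20}. We include short proofs of them. Controlling the kinetic energy only through its commutators is an idea of \cite{BNPSS21}. Christiansen, Hainzl, and Nam \cite{CHN23} work on the $N$--particle space, start from the factorized interaction, and keep the fermionic kinetic energy in the effective Hamiltonian. They also use coefficients that evolve along the Bogoliubov flow, in order to prove quadratic form bounds for non--collective pairs. Their effective Hamiltonian is estimated in norm on products of pair operators in \cite{CHN22}. Our contribution is to combine these ideas with the sum--of--squares form and the trace--norm bound, so that the norm approximation follows directly.

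\paragraph{Organization of the paper.} Section~\ref{sec:pre} contains the basic estimates. In Section~\ref{sec:red} we reduce $H_N$ to the kinetic energy plus a quadratic expression in the pair operators, which we diagonalize in Section~\ref{sec:diag}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:final}.

\section{Basic Estimates}\label{sec:pre}

From now on $\kF$ is large, and constants are as in Theorem~\ref{thm:main}. By \eqref{eq:M} and \eqref{eq:eta},
\[
\theta:=M^{-\frac12}+\hbar M^{\frac12}\ll N^{-\delta}\le\eta\ll1\;,\qquad \hbar M^{\frac12}\le C\eta^2\;.
\]

\subsection{Pair Counting and the Bogoliubov Kernel}

For fixed $k\in\north$, write $\eps(\omega):=2\kappa\max\{k\cdot\omega,0\}$ and $\Sigma^+:=\bigcup_{\alpha\in\Ikp}\Sigma_\alpha$. The complement of all patches has area $O(\hbar M^{1/2})$ by (P1). On a patch with $\alpha\notin\Ikp$ we have $k\cdot\omega\le2N^{-\delta}$ by (P2), and the belt $0\le k\cdot\omega\le2N^{-\delta}$ has area $O(N^{-\delta})$. Therefore
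\begin{equation}\label{eq:belt}
\int_{\Sbb^2\setminus\Sigma^+}\eps(\omega)\,\di\omega\le C\big(\hbar M^{\frac12}+N^{-2\delta}\big)\le C\eta^2\;.
\end{equation}

\begin{lem}[Number of pairs]\label{lem:count}
For $k\in\north$ and $\alpha\in\Ik$ we have
\begin{gather}
\hbar^2n_\alpha(k)^2=\frac\kappa2|\Sigma_\alpha|\big(\eps_\alpha(k)+O(\theta)\big)\;,\qquad \hbar^2|L_k|=\pi\kappa^2|k|+O(\hbar)\;,\label{eq:count}\\
\hbar^2\Big(|L_{\pm k}|-\sum_{\beta\in\Ik^\pm}n_\beta(k)^2\Big)\le C\eta^2\;.\label{eq:missing}
\end{gather}
\end{lem}

\begin{proof}
By (P3) it suffices to treat $\Ikp$. We count along lines parallel to $k$. Let $P$ be the orthogonal projection onto $k^\perp$, and let $\nu$ be the greatest common divisor of the components of $k$. The planar lattice $P\Zbb^3$ has $|k|/\nu$ points per unit area, and the line above each of them carries points of $\Zbb^3$ at spacing $|k|/\nu$.

Only lines that meet the ball $\{|x|\le\kF\}$ contain points of $L_k$. Such a line leaves the ball at a point $\kF\omega$ with $k\cdot\omega\ge0$, and its points in $L_k$ are among the $\nu$ lattice points of the segment $\kF\omega+(0,1]k$. All $\nu$ of them are in $L_k$ if the chord has length at least $|k|$. This holds if the line passes within distance $\kF-|k|$ of the origin.

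Let $\alpha\in\Ikp$. By (P2), the closure of $\Sigma_\alpha$ lies in the hemisphere $\{k\cdot\omega>0\}$. So $U:=P(\kF\Sigma_\alpha)$ is a subset of the disc of radius $\kF$, bounded by the curve $P(\kF\partial\Sigma_\alpha)$ of length $O(\kF M^{-1/2})$. Consider the line above a lattice point $y$ of the disc with $\operatorname{dist}(y,\partial U)>3|k|$. Its exit direction $\omega$ has distance more than $3|k|/\kF$ from $\partial\Sigma_\alpha$, while for $p\in L_k$ on the line, the directions of $p$ and $p-k$ are within $2|k|/\kF$ of $\omega$. Hence the line contains $\nu$ points of $L_\alpha(k)$ if $y\in U$, and none otherwise. There are only $O(\kF M^{-1/2})$ lattice cells within bounded distance of $\partial U$, so
\[
\hbar^2n_\alpha(k)^2=\hbar^2|k||U|+O(\hbar M^{-\frac12})=\frac\kappa2\int_{\Sigma_\alpha}\eps(\omega)\,\di\omega+O(\hbar M^{-\frac12})\;.
\]
Counting the lines above the whole disc gives in the same way
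\[
\hbar^2|L_k|=\pi\kappa^2|k|+O(\hbar)=\frac\kappa2\int_{\Sbb^2}\eps(\omega)\,\di\omega+O(\hbar)\;.
\]
Now \eqref{eq:count} follows from (P1) and (P2), and \eqref{eq:missing} follows from \eqref{eq:belt}.
\end{proof}

Since $\theta\ll N^{-\delta}\le C\eps_\alpha(k)$, the number $n_\alpha(k)^2$ is comparable to $\eps_\alpha(k)/(\hbar^2M)$. With \eqref{eq:M} and $\norm{D}\le C$, this gives
\begin{equation}\label{eq:w}
\min_{k,\alpha}n_\alpha(k)^2\gg N^\delta\;,\qquad \langle w_\pm(k),D^{-1}w_\pm(k)\rangle\le C\;,\qquad \norm{w_\pm(k)}\le C\;.
\end{equation}

\begin{lem}[Bogoliubov kernel]\label{lem:K}
The trace norm of $K$ satisfies $\norm{K}\TR\le C$.
\end{lem}

\begin{proof}
Fix $k$. Let $Y$ be the span of the eigenvectors of $K$ with positive eigenvalues, and denote compression to $Y$ by a prime. Since $Y$ is invariant under $K$, we have $e^{2K'}A_+'e^{2K'}=A_-'$. Taking determinants and using $A_+'\ge D'>0$,
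\[
e^{4\tr K'}=\frac{\det A_-'}{\det A_+'}\le\frac{\det A_-'}{\det D'}=1+\sup_{0\ne u\in Y}\frac{|\langle u,w_-\rangle|^2}{\langle u,Du\rangle}\le1+\langle w_-,D^{-1}w_-\rangle\le C\;.
\]
The negative eigenvalues are bounded in the same way, using $e^{-2K}A_-e^{-2K}=A_+$.
\end{proof}

\subsection{Operators on the \texorpdfstring{$N$}{N}--Particle Space}

For a one--particle operator $X$, let $\dG(X):=\sum_{j=1}^NX_j$. Let $\Pi$ be the projection onto the span of $\{e_p:p\in\BF\}$, and $\Pi^\perp:=1-\Pi$. Conjugation by $R$ turns the pair operators into one--body operators: on $L^2_\textnormal{a}(\Tbb^{3N})$,
\[
Rc^*(f)R^*=\dG(F_f)\;,\qquad F_f:=\sum_{k\in\north}\sum_\pm\sum_{\alpha\in\Ik^\pm}\frac{f_\alpha(k)}{n_\alpha(k)}\sum_{p\in L_\alpha(k)}|e_p\rangle\langle e_{p\mp k}|\;.
\]
\emph{In the rest of the paper, $c^*(f)$, $B$, $T$, and $\xi_t$ stand for $Rc^*(f)R^*$, $RBR^*$, $RTR^*$, and $R\xi_t$.} Thus $\pw$ takes the place of $\Omega$, and we work only on the $N$--particle space. We set
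\[
\Ncal:=\dG(\Pi^\perp)\;,\qquad \Hbb:=\hbar\Big(\dG(-\Delta)-\sum_{p\in\BF}|p|^2\Big)\;.
\]
The operator $\Ncal$ counts the particles outside $\BF$, and equally the holes inside $\BF$. Note that $\Ncal\pw=\Hbb\pw=0$.

All operator identities are understood on finite linear combinations of Slater determinants of plane waves. Each such vector lies in a finite--dimensional space of vectors of the same kind that is invariant under $\Hbb$, $\Ncal$, and all $c(f)$ and $c^*(f)$. So no domain questions arise.

\paragraph{Notation for error terms.} We write $X=\Ocal_r(a)$ if
\[
\norm{(\Ncal+1)^sX(\Ncal+1)^{-s-r}}\le C_s\,a\qquad\text{for all }s\in\Rbb\;,
\]
with $C_s$ uniform in $N$ and in the unit vectors and parameters on which $X$ depends. This property is preserved under adjoints, and
\[
\Ocal_r(a)\,\Ocal_{r'}(a')=\Ocal_{r+r'}(aa')\;.
\]
If $X$ shifts $\Ncal$ by $0$, by $1$, or by $-1$, it is enough to check $s=0$.

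\begin{lem}[One--body operators]\label{lem:one}
Let $X$ be a bounded one--particle operator.
\begin{enumerate}
\item[\textnormal{(i)}] If $[X,\Pi]=0$, then $\dG(X)$ commutes with $\Ncal$, and
\[
\norm{(\dG(X)-\tr\Pi X)\psi}\le2\norm{X}\,\norm{\Ncal\psi}\;.
\]
\item[\textnormal{(ii)}] If $X=\Pi^\perp X\Pi$, then $\dG(X)$ raises $\Ncal$ by one, and
\[
\norm{\dG(X)\psi}\le\norm{X}\HS\,\norm{(\Ncal+1)^{\frac12}\psi}\;.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), the anticommutation relations give
\[
\dG(X)-\tr\Pi X=\sum_{p,q\notin\BF}X_{p,q}\,a_p^*a_q-\sum_{p,q\in\BF}X_{p,q}\,a_qa_p^*\;.
\]
After conjugation by $R$, the two sums are second quantizations of operators of norm at most $\norm{X}$, acting on the particles and on the holes, respectively. On $\{\Ncal=n\}$ there are $n$ of each.

In case (ii), we have $\dG(X)^*=\sum_{p\notin\BF}a^*(X^*e_p)\,a_p$, where $a^*(u)$ creates a fermion with wave function $u$ and has norm $\norm{u}$. By the Cauchy--Schwarz inequality,
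\[
\norm{\dG(X)^*\psi}\le\sum_{p\notin\BF}\norm{X^*e_p}\,\norm{a_p\psi}\le\norm{X}\HS\,\norm{\Ncal^{\frac12}\psi}\;.
\]
Apply this on $\{\Ncal=n+1\}$ and take the adjoint.
\end{proof}

\begin{lem}[Pair operators]\label{lem:pair}
Let $f,u\in\hfrak$ be unit vectors. Then $c^*(f)$ raises $\Ncal$ by one, commutes with $c^*(u)$, and satisfies
\begin{gather}
\norm{c^*(f)\psi}\le\norm{(\Ncal+1)^{\frac12}\psi}\;,\label{eq:cbound}\\
\big\lVert\big([c(u),c^*(f)]-\langle u,f\rangle\big)\psi\big\rVert\le N^{-\delta}\norm{\Ncal\psi}\;,\label{eq:ccr}\\
[\Hbb,c^*(f)]=c^*(Df)+\Ocal_{1/2}(\eta)\;.\label{eq:kin}
\end{gather}
In particular, $c^*(f)=\Ocal_{1/2}(1)$ and $[c(u),c^*(f)]=\langle u,f\rangle+\Ocal_1(\eta)$.
\end{lem}

\begin{proof}
We have $F_f=\Pi^\perp F_f\Pi$, and hence $F_fF_u=0$. Different indices $(k,\alpha)$ contribute to different matrix entries of $F_f$, so $\tr F_u^*F_f=\langle u,f\rangle$. The first assertions and \eqref{eq:cbound} now follow from $[\dG(X),\dG(X')]=\dG([X,X'])$ and Lemma~\ref{lem:one}(ii).

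The operator $X:=[F_u^*,F_f]$ commutes with $\Pi$, and $\tr\Pi X=\langle u,f\rangle$. Both $F_f$ and $F_u$ are sums of $2|\north|$ weighted shifts with weights at most $1/\min n_\alpha(k)$. So $\norm{X}\ll N^{-\delta}$ by \eqref{eq:w}, and Lemma~\ref{lem:one}(i) gives \eqref{eq:ccr}.

Finally, commuting $-\hbar\Delta$ with $F_f$ multiplies the entry belonging to $p\in L_\alpha(k)$ by
\[
\hbar\big(|p|^2-|p\mp k|^2\big)=\pm2\hbar\,k\cdot p-\hbar|k|^2=\eps_\alpha(k)+O(\theta)\;,
\]
where we used (P2). Thus $\norm{[-\hbar\Delta,F_f]-F_{Df}}\HS\le C\eta$, and Lemma~\ref{lem:one}(ii) gives \eqref{eq:kin}.
\end{proof}

Diagonalize $K=\sum_j\mu_j|u_j\rangle\langle u_j|$ with real orthonormal $u_j\in\hfrak$. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:B}
B=\frac12\sum_j\mu_j\big(c^*(u_j)^2-c(u_j)^2\big)\;,\qquad\sum_j|\mu_j|\le C\;.
\end{equation}
Below, $\{X,X'\}:=XX'+X'X$.

\begin{lem}[Number of excitations]\label{lem:N}
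For $\lambda\in[0,1]$ we have
\[
\norm{(\Ncal+1)^2e^{\lambda B}\psi}\le C\norm{(\Ncal+1)^2\psi}\;.
\]
\end{lem}

\begin{proof}
We have $[\Ncal,B]=\sum_j\mu_j\big(c^*(u_j)^2+c(u_j)^2\big)=\Ocal_1(1)$, and so
\[
[(\Ncal+1)^2,B]=\{\Ncal+1,[\Ncal,B]\}=\Ocal_2(1)\;.
\]
Let $\chi:=(\Ncal+1)^2e^{\lambda B}\psi$. Since $B^*=-B$,
\[
\partial_\lambda\norm{\chi}^2=2\Re\big\langle\chi,[(\Ncal+1)^2,B]e^{\lambda B}\psi\big\rangle\le C\norm{\chi}^2\;.
\]
Gr\"onwall's inequality gives the claim.
\end{proof}

\section{Reduction to a Sum of Squares}\label{sec:red}

For real $f\in\hfrak$ we introduce the self--adjoint fields
\[
\phi_+(f):=\Re c^*(f)=\frac{c^*(f)+c(f)}2\;,\qquad \phi_-(f):=\Im c^*(f)=\frac{c^*(f)-c(f)}{2i}\;.
\]
For a real matrix $S$ on $\hfrak$, define $Q_\pm(S)$ by linear extension of
\[
Q_\pm\big(|f\rangle\langle u|\big):=\phi_\pm(f)\phi_\pm(u)\;.
\]
If $S$ is symmetric, with eigenvalues $s_j$ and real orthonormal eigenvectors $v_j$, then
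\begin{equation}\label{eq:Q}
Q_\pm(S)=\sum_js_j\,\phi_\pm(v_j)^2\;,\qquad\sum_j|s_j|=\norm{S}\TR\;.
\end{equation}

\begin{lem}[Bosonization of the interaction]\label{lem:red}
With $G_0:=\Hbb+Q_+(A_+-D)+Q_-(A_--D)$, we have
\[
\hbar^{-1}(H_N-\Epw)=G_0-\sum_{k\in\north}g_k^2|L_k|+\Ocal_2(\eta)\;.
\]
\end{lem}

\begin{proof}
Let $\rho_k:=\dG(e^{ik\cdot x})$, which is multiplication by $\sum_je^{ik\cdot x_j}$. Then
\[
\sum_{i<j}V(x_i-x_j)=\frac12\sum_{k\in\Zbb^3}\hat V(k)\big(|\rho_k|^2-N\big)\;,
\]
and $\norm{\rho_k\pw}^2=|L_k|$ for $k\ne0$. Subtracting the expectation value in $\pw$ gives the identity
\begin{equation}\label{eq:squares}
\hbar^{-1}(H_N-\Epw)=\Hbb+\sum_{k\in\north}\Big((g_k\Re\rho_k)^2+(g_k\Im\rho_k)^2-g_k^2|L_k|\Big)\;.
\end{equation}

Split $g_ke^{ik\cdot x}$ into blocks with respect to $\Pi$. The diagonal blocks have norm $O(\hbar)$ and $\tr\Pi e^{ik\cdot x}=0$, so by Lemma~\ref{lem:one}(i) they contribute $\Ocal_1(\hbar)$ to $g_k\rho_k$. For the off--diagonal blocks, let $f_\pm:=\frac12(w_+(k)\pm w_-(k))$. This vector has the entries $g_kn_\alpha(k)$ on $\Ik^\pm$ and vanishes elsewhere. By \eqref{eq:missing},
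\[
\big\lVert g_k\Pi^\perp e^{\pm ik\cdot x}\Pi-F_{f_\pm}\big\rVert\HS^2=g_k^2\Big(|L_{\pm k}|-\sum_{\alpha\in\Ik^\pm}n_\alpha(k)^2\Big)\le C\eta^2\;.
\]
So Lemma~\ref{lem:one}(ii) yields $g_k\rho_k=c^*(f_+)+c(f_-)+\Ocal_1(\eta)$, that is,
\[
g_k\Re\rho_k=\phi_+(w_+(k))+\Ocal_1(\eta)\;,\qquad g_k\Im\rho_k=\phi_-(w_-(k))+\Ocal_1(\eta)\;.
\]
Both fields are $\Ocal_{1/2}(1)$ by \eqref{eq:w}. We square, insert the result in \eqref{eq:squares}, and use $\sum_k\phi_\pm(w_\pm(k))^2=Q_\pm(A_\pm-D)$.
\end{proof}

\section{Diagonalization by Interpolation}\label{sec:diag}

For $\lambda\in[0,1]$, let
\[
S_\pm(\lambda):=e^{\pm\lambda K}A_\pm e^{\pm\lambda K}-D\;,\qquad G_\lambda:=\Hbb+Q_+(S_+(\lambda))+Q_-(S_-(\lambda))\;.
\]
At $\lambda=0$ this is the operator $G_0$ of Lemma~\ref{lem:red}. At $\lambda=1$, both $S_\pm$ equal $A-D$ by \eqref{eq:A}. Moreover,
\begin{equation}\label{eq:flow}
\partial_\lambda S_\pm=\pm\{K,S_\pm+D\}\;,\qquad\norm{S_\pm(\lambda)}\TR\le C\;.
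\end{equation}
The bound holds at $\lambda=0$ by \eqref{eq:w}. It holds for all $\lambda\in[0,1]$ because $\norm{\partial_\lambda S_\pm}\TR\le2\norm{K}\TR\,e^{2\norm{K}}\norm{A_\pm}\le C$.

\begin{lem}[Diagonalization]\label{lem:diag}
We have
\[
\norm{(T^*G_0T-G_1)\psi}\le C\eta\,\norm{(\Ncal+1)^2\psi}\;.
\]
\end{lem}

\begin{proof}
We show that $[G_\lambda,B]=\partial_\lambda G_\lambda+\Ocal_2(\eta)$. For a real unit vector $f$, \eqref{eq:B} and Lemma~\ref{lem:pair} give
\[
[c(f),B]=\frac12\sum_j\mu_j\big\{c^*(u_j),[c(f),c^*(u_j)]\big\}=c^*(Kf)+\Ocal_{3/2}(\eta)\;.
\]
The adjoint of this relation is $[c^*(f),B]=c(Kf)+\Ocal_{3/2}(\eta)$. Hence
\[
[\phi_\pm(f),B]=\pm\phi_\pm(Kf)+\Ocal_{3/2}(\eta)\;.
\]
By \eqref{eq:Q}, for real symmetric $S$ with $\norm{S}\TR\le C$ it follows that
\begin{equation}\label{eq:QB}
[Q_\pm(S),B]=\sum_js_j\big\{\phi_\pm(v_j),[\phi_\pm(v_j),B]\big\}=\pm Q_\pm(\{K,S\})+\Ocal_2(\eta)\;.
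\end{equation}
For the kinetic energy we use \eqref{eq:kin} and the identity
\[
\phi_+(f)\phi_+(u)-\phi_-(f)\phi_-(u)=\frac12\big(c^*(f)c^*(u)+c(f)c(u)\big)\;.
\]
They give
\begin{equation}\label{eq:HB}
\begin{split}
[\Hbb,B]&=\frac12\sum_j\mu_j\Big(\{c^*(u_j),c^*(Du_j)\}+\hc\Big)+\Ocal_1(\eta)\\
&=Q_+(\{K,D\})-Q_-(\{K,D\})+\Ocal_1(\eta)\;.
\end{split}
\end{equation}
Adding \eqref{eq:HB} to \eqref{eq:QB} with $S=S_\pm(\lambda)$, and comparing with \eqref{eq:flow}, we obtain the claimed commutator. Now
\[
T^*G_0T-G_1=\int_0^1e^{-(1-\lambda)B}\big([G_\lambda,B]-\partial_\lambda G_\lambda\big)e^{(1-\lambda)B}\,\di\lambda\;,
\]
and Lemma~\ref{lem:N} completes the proof.
\end{proof}

Set $\Lbb:=G_1-\frac12\tr(A-D)$. We apply \eqref{eq:Q} to $S=A-D$ and use $\phi_+^2+\phi_-^2=\frac12\{c^*,c\}$. This gives
\[
\Lbb=\Hbb+\frac12\sum_js_j\big(\{c^*(v_j),c(v_j)\}-1\big)\;,\qquad\sum_j|s_j|\le C\;.
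\]
We have $c(v_j)\pw=0$, and $c(v_j)c^*(v_j)\pw=\pw$ by \eqref{eq:ccr}. Together with Lemma~\ref{lem:pair}, this shows that for unit vectors $f\in\hfrak$,
\begin{equation}\label{eq:L}
\Lbb\pw=0\;,\qquad[\Lbb,c^*(f)]=c^*(Af)+\Ocal_{3/2}(\eta)\;.
\end{equation}
It remains to identify the constants that we have split off.

\begin{lem}[Correlation energy]\label{lem:energy}
We have
\[
\frac12\tr(A-D)-\sum_{k\in\north}g_k^2|L_k|=\hbar^{-1}\ERPA+O(\eta)\;.
\]
\end{lem}

\begin{proof}
Fix $k\in\north$. By \eqref{eq:count}, $g_k^2|L_k|=\pi\kappa^2|k|\hat V(k)+O(\hbar)$. This accounts for the last term of \eqref{eq:RPA} for the two momenta $\pm k$.

By \eqref{eq:A}, the matrix $A$ is positive and $A^2=e^KA_+A_-e^{-K}$. Since $\int_0^\infty\log(1+a^2/s^2)\,\di s=\pi a$ for $a>0$,
\[
\tr(A-D)=\frac1\pi\int_0^\infty\log\frac{\det(A_+A_-+s^2)}{\det(D^2+s^2)}\,\di s\;.
\]
The reflection in (P3) commutes with $D$, and it makes $w_+$ even and $w_-$ odd. So $A_+A_-$ equals $D^2+|w_+\rangle\langle Dw_+|$ on even vectors and $D^2+|Dw_-\rangle\langle w_-|$ on odd vectors. The ratio of determinants is therefore $(1+q(s))^2$, where by \eqref{eq:count}
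\[
q(s):=\Big\langle w_\pm,\frac{D}{D^2+s^2}w_\pm\Big\rangle=\kappa\hat V(k)\sum_{\alpha\in\Ikp}|\Sigma_\alpha|\,\frac{(\eps_\alpha+O(\theta))\,\eps_\alpha}{\eps_\alpha^2+s^2}\;.
\]
We compare $q$ with
\[
q_0(s):=\kappa\hat V(k)\int_{\Sbb^2}\frac{\eps(\omega)^2}{\eps(\omega)^2+s^2}\,\di\omega=2\pi\kappa\hat V(k)\big(1-\lambda\arctan\lambda^{-1}\big)\;,\qquad s=2\kappa|k|\lambda\;.
\]
For $a>0$ and $b\ge0$ we have
\[
\int_0^\infty\frac{a\,\di s}{a^2+s^2}=\frac\pi2\;,\qquad\int_0^\infty\Big|\frac{a^2}{a^2+s^2}-\frac{b^2}{b^2+s^2}\Big|\,\di s=\frac\pi2|a-b|\;,
\]
the second because the difference has a fixed sign. With (P2) and \eqref{eq:belt}, these give
\[
\int_0^\infty|q-q_0|\,\di s\le C\Big(\theta+\sum_{\alpha\in\Ikp}\int_{\Sigma_\alpha}|\eps_\alpha-\eps(\omega)|\,\di\omega+\int_{\Sbb^2\setminus\Sigma^+}\eps(\omega)\,\di\omega\Big)\le C\eta\;.
\]
As $\log(1+x)$ is $1$--Lipschitz for $x\ge0$, we conclude that
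\[
\frac12\tr\big(A(k)-D(k)\big)=\frac1\pi\int_0^\infty\log(1+q_0(s))\,\di s+O(\eta)\;.
\]
After the substitution $s=2\kappa|k|\lambda$, this is the logarithmic term of $\hbar^{-1}\ERPA$ for the two momenta $\pm k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound $Z_m$. If $\Ncal\psi=n\psi$ and $\norm{f}=1$, then by \eqref{eq:ccr}
\[
\norm{c^*(f)\psi}^2\ge\langle\psi,[c(f),c^*(f)]\psi\rangle\ge(1-nN^{-\delta})\norm{\psi}^2\;.
\]
Since $m^2\le N^\delta$, this gives $Z_m^2\ge\prod_{n=0}^{m-1}(1-nN^{-\delta})\ge\frac12$. The $\varphi_{i;t}$ are unit vectors, so \eqref{eq:cbound} implies $\norm{\xi_t}\le\sqrt{2\,m!}$. Also, $\Ncal\xi_t=m\xi_t$.

Let $E:=\Epw+\ERPA$. Lemmas~\ref{lem:N}, \ref{lem:red}, \ref{lem:diag}, and \ref{lem:energy} together give
\begin{equation}\label{eq:final1}
\big\lVert\big(\hbar^{-1}T^*(H_N-E)T-\Lbb\big)\xi_t\big\rVert\le C\eta\,\norm{(\Ncal+1)^2\xi_t}\le C\eta\,(m+1)^2\sqrt{m!}\;.
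\end{equation}
Next we commute $\Lbb$ through the $m$ creation operators in $\xi_t$, using \eqref{eq:L}. The main terms add up to $i\partial_t\xi_t$. In each of the $m$ error terms, one creation operator is replaced by an operator $\Ocal_{3/2}(\eta)$ that also raises $\Ncal$ by one. On $\{\Ncal=n\}$ with $n<m$, its norm is at most $C\eta\,m\sqrt{n+1}$, while the creation operators have norm at most $\sqrt{n+1}$. Hence
\begin{equation}\label{eq:final2}
\norm{\Lbb\xi_t-i\partial_t\xi_t}\le C\eta\,m^2\sqrt{m!}\;.
\end{equation}
By unitarity,
\[
\big\lVert\partial_t\big(e^{i(H_N-E)t/\hbar}T\xi_t\big)\big\rVert=\big\lVert\hbar^{-1}T^*(H_N-E)T\xi_t-i\partial_t\xi_t\big\rVert\le C\eta\,(m+1)^2\sqrt{m!}\;,
\]
where we used \eqref{eq:final1} and \eqref{eq:final2}. Integrating from $0$ to $t$ proves the first assertion.

For $\delta=2/45$ and $M=N^{8/45}$, condition \eqref{eq:M} holds, and $\eta\le C(N^{-2/45}+N^{-11/90})\le C\hbar^{2/15}$. This proves the second assertion.
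\end{proof}

\end{document}
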